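# Embedded contact knot homology and a surgery formula for all slopes

Claude

*Autonomous unpublished manuscript*

## Abstract

Let $K$ be a fibred knot of genus $g$. For $n>2g$, Brown computed $\widehat{ECK}$ of the dual knot of $(-n)$-surgery on $K$ from the full embedded contact knot complex of $K$. We prove a mapping cone formula which holds for every null-homologous knot and every rational slope. It computes both $\widehat{ECK}$ of the dual knot and $\widehat{ECH}$ of the surgered manifold. Its input is the knot complex together with one isomorphism, which is the same for all slopes. A chain-level version holds with no homological assumption on the knot. As an application, the Ozsváth–Szabó invariant $\tau$ of a knot in $S^3$ can be read off from its embedded contact knot complex.

## Introduction

#### Embedded contact knot homology

Let $K$ be an oriented knot in a closed, connected, oriented 3-manifold $M$. All coefficients are in $\mathbb F_2$. Embedded contact knot homology is defined from a contact form on the exterior of $K$ whose Reeb field foliates the boundary by meridians. The hat version $\widehat{ECK}(K)$ is due to Colin, Ghiggini, Honda and Hutchings [CGHH]. The full complex, which we denote by $ECC(K)$, was studied by Spano [Spa] and Brown [Bro]. The construction we use is given in Section 3.

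The generators of $ECC(K)$ are orbit sets made from interior orbits and two boundary orbits $e$ and $h$, called $e_+$ and $h_+$ in [Bro]. Suppose that $K$ bounds a Seifert surface $\Sigma$. A generator then has coordinates $(i,j)$, where $i$ is the multiplicity of $e$ and the *Alexander grading* $j$ is the intersection number with $\Sigma$. The differential increases neither coordinate. The column $i=0$ computes $\widehat{ECH}(M)$, and its associated graded complex computes $\widehat{ECK}(K)$.

Write $M_{p/q}$ for the result of $p/q$-surgery and $K_{p/q}\subset M_{p/q}$ for the dual knot. The main theorem of [Bro] expresses $\widehat{ECK}(K_{-n})$ in terms of $ECC(K)$ when $K$ is fibred and $n>2g$. It is the analogue of a formula of Hedden [Hed]. Brown asks for a formula for arbitrary knots, a formula for rational slopes, and a formula for $\widehat{ECH}$ of the surgered manifold [Bro, Section 22].

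Colin, Ghiggini and Honda have since proved that sutured ECH is isomorphic to sutured Floer homology, and hence that $\widehat{ECK}\cong\widehat{HFK}$ [CGH2]. The groups in question can therefore be studied through the *Heegaard Floer* knot complex, using the formulas of Ozsváth and Szabó [OS], Eftekhary [Eft], and Hedden and Levine [HL]. This does not give a formula in terms of $ECC(K)$, because the conjectured equivalence of the two full complexes is, as far as we know, still open. We answer Brown's three questions by working directly with the ECH differential.

#### A surgery formula for all slopes

**Notation.** Let $A_s$ be the subcomplex $\{i=0,\ j\le s\}$ of $ECC(K)$, and let $R_s$ be the row $\{j=s\}$. Keeping only the terms at $(0,s)$ induces a map
$$c_s:H_*(A_s)\to H_*(R_s).$$
We also have inclusions $A_s\to A_{s+1}$ and maps $U:R_{s+1}\to R_s$ given by division by $e$. Put
$$\mathbf A=\varinjlim H_*(A_s),\qquad \mathbf R=\varprojlim H_*(R_s),$$
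with natural maps $\iota_s:H_*(A_s)\to\mathbf A$ and $\pi_s:\mathbf R\to H_*(R_s)$. Both limits are attained for large $s$.

**Theorem A.** *Let $K\subset M$ be a null-homologous knot. There is an isomorphism $\Phi:\mathbf A\to\mathbf R$ such that, with*
$$\varphi_{s,t}=\pi_t\circ\Phi\circ\iota_s:H_*(A_s)\to H_*(R_t),$$
*the following hold for all coprime integers $p,q$ with $q\ge1$.*

1. *Fix $j\in\mathbb Z$ and put $s_k=j-\lfloor kp/q\rfloor$. Then $\widehat{ECK}(K_{p/q};j)$ is isomorphic to the homology of the mapping cone of*
$$\bigoplus_{k=1}^{q}H_*(A_{s_k})\longrightarrow\bigoplus_{k=0}^{q-1}H_*(R_{s_k}).$$
*Here summand $k$ maps to summand $k-1$ by $\varphi$ and, if $k<q$, to summand $k$ by $c$.*

2. *$\widehat{ECH}(M_{p/q})$ is isomorphic to the homology of the mapping cone of*
$$\bigoplus_{n\in\mathbb Z}H_*(A_{\lceil n/q\rceil})\longrightarrow\bigoplus_{n\in\mathbb Z}H_*(R_{\lceil n/q\rceil}).$$
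*Here summand $n$ maps to summand $n$ by $c$ and to summand $n+p$ by $\varphi$. The summands with $n\equiv qj \pmod p$ give the part in Alexander grading $j$ modulo $p$.*

After surgery, the Alexander grading is still the intersection number with $\Sigma$, taken for the contact form of Section 1. The slope $0$ is allowed, and in that case the two maps in (2) are added.

The map $\Phi$ plays the part of the flip map in [OS]. If $M=S^3$, then $\mathbf A\cong\mathbb F_2$ and $\Phi$ is unique, so the formula uses only the knot complex. Brown's formula is recovered in Section 7.

#### Other results

Theorem A is deduced from Theorem 5.4, which applies to every knot in $M$. That theorem also describes the filtration induced by the dual knot on $\widehat{ECH}(M_{p/q})$.

Since small slopes are now available, we obtain new evidence for the equivalence of the two full knot complexes.

**Corollary B.** *For every knot $K\subset S^3$,*
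$$2\tau(K)=\min\{s:\pi_s\ne0\}-\min\{s:\iota_s\neq0\}.$$

#### Structure of proof

As in [Bro], we attach a twist region to the knot exterior and describe its orbits by the lattice paths of Hutchings and Sullivan [HS]. We turn the Reeb field in the opposite direction to Brown, and through a half turn, so that a single complex contains every slope.

The difficulty is that holomorphic curves can run between the exterior and the twist region with arbitrarily many ends. We never count these curves. We use them to define chain maps, one for each corner of a convex lattice region. An induction on regions then reduces the complex to a zigzag built from regions with two rows. Its shape was suggested by the Heegaard Floer formulas above and by the immersed curves of [HRW]. Other borrowed ideas are credited where they occur.

## 1. A complex containing every slope

We follow the conventions of [Hut]. In particular, a current counted by the ECH differential consists of trivial cylinders and one embedded connected curve of Fredholm and ECH index one, which we call its *non-trivial component*. Until Section 7, the knot $K$ is arbitrary.

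### 1.1 The contact form

Let $N$ be the exterior of $K$, with meridian $m$ and longitude $l$. We use the Seifert longitude when there is one. Identify $H_1(\partial N)$ with $\mathbb Z^2$ by $m=(1,0)$ and $l=(0,1)$, and let $(t,\theta)$ be corresponding coordinates on $T^2=\mathbb R^2/\mathbb Z^2$.

We consider Morse–Bott contact forms $\alpha$ which, on a collar $T^2\times(-\eta,0]$ of $\partial N$ with last coordinate $u$, are given by
$$\alpha=(a\cos u-a'\sin u)\,dt+(a\sin u+a'\cos u)\,d\theta,\qquad a>0,\quad a+a''>0. \tag{1.1}$$
Here $a=a(u)$. The Reeb field is $(\cos u\,\partial_t+\sin u\,\partial_\theta)/a$, and the tori of rational slope are positive Morse–Bott tori.

Such forms exist for every knot. Make $K$ transverse to a contact structure, arrange (1.1) inside a standard neighbourhood, and perturb the form generically on the side of an irrational torus which faces away from $K$.

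Extend $a$ over $[0,\pi]$, keeping both inequalities. This is possible because
$$a(u)=a(0)\cos u+a'(0)\sin u+\int_0^u(a+a'')(x)\sin(u-x)\,dx$$
is positive if we prescribe $a+a''$ to be positive, and very large away from a small neighbourhood of $0$. Formula (1.1) now defines $\alpha$ on
$$\widehat N=N\cup\big(T^2\times[0,\pi)\big).$$
We call the second piece the *twist region*.

For a primitive vector $r=(p,q)$ with argument in $[0,\pi)$, let $T_r$ be the torus on which the Reeb field has direction $r$. It bounds a compact manifold $N_r\subset\widehat N$, which is the exterior of the dual knot $K_r=K_{p/q}$ in $M_r=M_{p/q}$. In particular $N_m=N$ and $K_m=K$.

### 1.2 The limiting complex

For each positive integer $i$, let $\alpha_i$ be a small Morse–Bott perturbation of $\alpha$ at all tori of action less than $i$, with $\alpha_i\to\alpha$. In the twist region we use the perturbations of [Cho, Section 2.2]. The perturbation at $T_r$ is invariant under the circle action in direction $r$. It is supported in the interior of a thin slab $\nu(T_r)$. The slabs are disjoint, and their total width tends to zero as $i\to\infty$.

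The only simple orbits of action less than $i$ in $\nu(T_r)$ are an elliptic orbit $e_r$ and a positive hyperbolic orbit $h_r$. In the trivialization $\tau$ given by the torus, $CZ_\tau(h_r)=0$ and $CZ_\tau(e_r^k)=1$ below this action. We write $e=e_m$ and $h=h_m$.

Fix a complex structure on $\ker\alpha$ which, on the toric part, is the $T^2$-invariant one used in [Cho]. It determines an $\alpha_i$-adapted almost complex structure $J_i^0$. Let $J_i$ be generic and very close to $J_i^0$. For each $i$ we will impose only finitely many closeness conditions.

The orbit sets below a fixed action form a finite set, which is independent of $i$ for large $i$. Pass to a diagonal subsequence along which every coefficient of the ECH differential is eventually constant. Lemma 2.1 below keeps the curves in a compact part of $\widehat N$, so the usual proof that the differential squares to zero applies.

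**Definition 1.2.** The complex $(X,\partial)$ is generated by all these orbit sets, and $\partial$ is given by the limiting coefficients.

Any computation with finitely many generators of $X$ takes place in an ordinary ECH complex for large $i$.

## 2. Topological constraints on holomorphic curves

### 2.1 Lattice paths and positivity

Write a generator of $X$ as $\Gamma\gamma$, where $\Gamma$ consists of orbits in $\operatorname{int}N$ and $\gamma$ is a product of orbits $e_r$ and $h_r$.

Draw $\gamma$ as a lattice path ending at a chosen point $v$, with edges in order of increasing argument. The factor $e_r^k$ gives an edge $kr$ labelled $e$. The factor $e_r^{k-1}h_r$ gives the same edge labelled $h$. The path *starts* at $o(\gamma)=v-[\gamma]$. Put
$$P(\gamma)=\operatorname{conv}(\gamma)+\mathbb R_{\le0}\,m,\qquad \gamma(u)=v-\sum\{\text{edges of argument}>u\}.$$
For $0<u<\pi$, the line through $\gamma(u)$ with direction $(\cos u,\sin u)$ supports $P(\gamma)$, which lies to its left.

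Let $u_-<0$ be the coordinate of the inner boundary of $\nu(T_m)$. Call $u\in[u_-,\pi)$ *free* if $T^2\times\{u\}$ is not in the interior of a slab. The next lemma is the usual positivity argument; compare [HS], [Cho] and [Bro, Section 7].

**Lemma 2.1.** *Suppose there is a $J_i$-holomorphic current from $\Gamma\gamma$ to $\Gamma'\gamma'$, and draw both paths with the same endpoint. For free $u$,*
$$\det\big((\cos u,\sin u),\ \gamma'(u)-\gamma(u)\big)\ge0 .$$
*If $\gamma(u)=\gamma'(u)$, the current misses $\mathbb R\times T^2\times\{u\}$.*

*Proof.* Orient the slice at $u$ as the boundary of the part of the current beyond $u$. Its homology class is then $\gamma(u)-\gamma'(u)$. By Stokes' theorem and (1.1), the integral of $d\alpha$ over the part in $T^2\times[u,u+\epsilon]$ is $\epsilon(a+a'')(u)$ times the displayed determinant, up to $O(\epsilon^2)$. This integral is non-negative. If the slice class vanishes, the integral over a whole neighbourhood of the torus is zero. Only trivial cylinders can then meet that neighbourhood, and the current has none there. ∎

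Write $o'\preceq o$ if $o'$ is higher than $o$, or is at the same height and weakly to its right.

**Corollary 2.2.** *If $\Gamma'\gamma'$ occurs in $\partial(\Gamma\gamma)$, then $P(\gamma')\subset P(\gamma)$ and $o(\gamma')\preceq o(\gamma)$.*

*Proof.* Free values become dense as $i\to\infty$, so the inequality between supporting lines holds for all $u\in(0,\pi)$. This gives the inclusion, and so $o(\gamma')$ is at least as high as $o(\gamma)$. If the heights agree, apply the lemma at $u_-$, where $\gamma(u_-)=o(\gamma)$. ∎

### 2.2 The Wall Lemma

We need a version of the Blocking and Trapping Lemmas of [CGH1] which holds after perturbation.

Suppose that a contact form $\lambda$ and an adapted $J$ are invariant under a circle action generated by $\partial_t$, and put $f=\lambda(\partial_t)$. The plane field spanned by $\partial_t$ and $J\partial_t$ is integrable. Since $\iota_{\partial_t}d\lambda=-df$, its leaves lie over gradient lines of $f$ on the quotient surface; compare [Bro, Section 10].

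In $\nu(T_r)$, the function $f$ has a maximum at $e_r$ and a saddle at $h_r$. We obtain two $J_i^0$-holomorphic cylinders $W_1,W_2$ from $e_r$ to $h_r$, which approach $h_r$ from opposite sides. They are automatically transverse [Wen], so they persist for $J_i$. The closures of their projections form a 2-cycle in $\nu(T_r)$ homologous to $T_r$.

We also recall some intersection theory, from [Hut, Section 5] and [Sie]. Distinct, connected, somewhere injective curves satisfy
$$0\le S\cdot S'=Q_\tau(S,S')+\ell_+-\ell_-,$$
where $\ell_\pm$ is the sum of the linking numbers between their positive, respectively negative, ends. We use this at two kinds of orbit.

- At an elliptic orbit whose relevant covers have $CZ_\tau=1$, two positive ends have linking number at most $0$. Two negative ends have linking number at least $1$.
- At a hyperbolic orbit with $CZ_\tau=0$, two simple positive ends have linking number at most $0$. Two simple negative ends have linking number at least $0$.

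In the hyperbolic case, each simple end has a real *leading coefficient*, namely its coefficient on the decaying asymptotic eigenfunction of winding number zero. It is zero for a trivial cylinder, and translation in $\mathbb R$ rescales it by an arbitrary positive factor. If two ends of the same sign have equal leading coefficients, their difference has non-zero winding, so their linking number is non-zero.

These facts have the following consequence.

> $(*)$ Suppose that $Q_\tau(S,S')=0$, and that all ends of the same sign at common orbits are of the two kinds above. Then $S$ and $S'$ are disjoint. They have no common negative elliptic orbit. They have no ends of the same sign at a hyperbolic orbit with equal leading coefficients.

Call a curve *inner* at $T_r$ if it lies over $N_r\cup\nu(T_r)$, and *outer* if it lies over the complement of $N_r\smallsetminus\nu(T_r)$.

**Lemma 2.3 (Wall Lemma).** *Let $S$ be the non-trivial component of a current counted by the differential. Suppose its slice class on the outer boundary of $\nu(T_r)$ is a multiple of $r$. Then:*

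1. *$S$ is inner or outer.*
2. *Unless $S$ is a translate of $W_1$ or $W_2$, it has no negative end at $e_r$ or $h_r$.*
3. *Adding or removing trivial cylinders over $e_r$ or $h_r$ does not change the ECH index of the current.*

*Proof.* Let $S'$ be $\mathbb R\times e_r$, $\mathbb R\times h_r$, or a translate of $W_1$ or $W_2$. The outward normal to $T_r$ represents $\tau$, so we can compute $Q_\tau(S,S')$ by pushing $S'$ to the outer boundary of the slab. There it is homotopic to a cylinder over a curve of class $r$. Hence $Q_\tau(S,S')=0$.

An extra trivial cylinder contributes equal Conley–Zehnder terms at its two ends, so (3) follows.

Now suppose that $S$ is not a translate of $W_1$ or $W_2$, and apply $(*)$. There is no negative end at $e_r$. Every real number is the leading coefficient of the negative end of some $S'$ at $h_r$, so there is no negative end at $h_r$ either. Finally, $S$ misses every $S'$. Its projection therefore misses a cycle homologous to $T_r$, and so cannot cross the slab. ∎

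## 3. The knot complexes

### 3.1 Definitions

Let $D^r\subset X$ be spanned by the orbit sets in $N_r$. Let $C^r\subset D^r$ be spanned by those containing neither $e_r$ nor $h_r$. Both are subcomplexes by Corollary 2.2. Let $U_r$ and $b_r$ be division by $e_r$ and by $h_r$ on $D^r$, understood to give zero when the orbit is absent.

The Wall Lemma applies to every curve counted in $D^r$, and the contributions of $W_1$ and $W_2$ cancel. A coefficient of $\partial$ therefore depends on the multiplicities of $e_r$ and $h_r$ only through the amounts by which they drop, and it vanishes if either rises. Thus $U_r$ and $b_r$ commute with $\partial$. On
$$G^r=\ker U_r=C^r\oplus h_rC^r$$
we can write
$$\partial(h_rx)=h_r\,\partial x+\varepsilon_r x\qquad(x\in C^r),$$
where $\varepsilon_r:C^r\to C^r$ is a chain map.

**Definition 3.1.** We put $ECC(K_r)=(D^r,\partial+b_r)$ and $\widehat{ECK}(K_r)=H_*(G^r,\partial)$. When $r=m$ we write $C,D,G,U,b,\varepsilon$.

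If $K$ is the binding of an open book, take $N$ to be Brown's mapping torus with his no man's land attached. His orbits $e_-$ and $h_-$ are then interior orbits. The other orbits of the no man's land can be given Alexander grading above any fixed bound. Below that bound, [CGH1, Lemma 9.5.3] shows that $ECC(K)$ is Brown's complex, with $b$ as his differential $h_+\to\emptyset$. A bound larger than $2g+1$ suffices for all the groups in Theorem A (see Section 7).

### 3.2 The isomorphism with sutured ECH

Our forms need not come from open books, so we check that the complexes have the expected homology. The models used are modelled on those of [CGH1, Section 10.3].

**Proposition 3.2.** *For contact structures extending $\ker\alpha|_{N_r}$, and compatibly with the splittings by homology class:*

1. *$H_*(G^r,\partial)$ is isomorphic to the sutured ECH of $N_r$ with two sutures of slope $r$.*
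2. *$H_*(G^r,\partial+b_r)\cong\widehat{ECH}(M_r)$.*

By [CGH2], the group in (1) is isomorphic to $\widehat{HFK}(-M_r,K_r)$. In particular it is a finite-dimensional topological invariant.

*Proof.* Recall that $\widehat{ECH}(M_r)$ is the sutured ECH of the complement of a ball [CGH1, Theorem 10.3.1]. Change coordinates so that $r$ is the class of the $t$-circles, and omit the subscript from $e_r,h_r,U_r,b_r$.

*Step 1: the models.* Let $Y$ be the product of $S^1_t$ with a large square in the $(y,\zeta)$-plane, with contact form $y\,dt+d\zeta$. Let $Y'$ be obtained from $\{y\ge0\}\subset Y$ by collapsing the circles at $y=0$. These are the product sutured manifolds over an annulus and over a disc.

Near $T_r$ we have $\ker\alpha=\ker(dt+\beta)$, where $d\beta$ is an area form on an annulus. Let $f_0$ be the value of $\alpha(\partial_t)$ on $T_r$. Choose a round disc $B\subset\{y>0\}$ on which the maximum of $y$ is $f_0$, and such that the period of $d\zeta/y$ on $\partial B$ agrees modulo $1$ with that of $\beta$. This is possible because the period is unbounded as $B$ approaches $y=0$.

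Action-angle coordinates now give an equivariant contactomorphism between neighbourhoods of $T_r$ and $S^1\times\partial B$. We take it to send the tori $u=\text{const}$ to tori over concentric circles. Replace $S^1\times B$ by $N_r$. From $Y$ we obtain the sutured manifold in (1), and from $Y'$ the complement of a ball in $M_r$.

Over $\{y>0\}\smallsetminus B$, an invariant contact form for this structure is determined by its value $f>0$ on $\partial_t$. The function $f_B=\alpha(\partial_t)$ has a maximum along $\partial B$. Extend it outwards as a strictly decreasing radial function which lies below $y$ outside a small neighbourhood of $B$. Let $\chi$ be a bump function equal to $1$ near the point of $B$ where $y=f_0$. For small $\epsilon>0$, let $f$ be a smoothing of
$$\max(f_B,\ y-\epsilon\chi).$$
Then $f=f_B$ near $\partial B$ and $f=y$ away from $B$. There is exactly one critical point outside $B$. It is a saddle, at the point where the two functions agree and have opposite gradients, and it gives a hyperbolic orbit $h'$ with $CZ_\tau(h')=0$.

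Every other simple orbit outside $N_r$ lies over a closed level curve of $f$. Such a curve follows half of $\partial B$ within distance $O(\epsilon)$, and there $|df|=O(\epsilon)$. The actions of these orbits therefore tend to infinity as $\epsilon\to0$.

Choose $\epsilon_i\to0$ so slowly that $f=f_B$ on $\nu(T_r)$, and use $\alpha_i$ on $N_r\cup\nu(T_r)$. We obtain forms $\lambda_i$ for one contact structure. They agree near the boundary, and their ratios are uniformly bounded. Below any fixed action, and for large $i$, their orbit sets are the generators of $D^r\oplus h'D^r$.

*Step 2: the possible curves.* Use a generic tailored almost complex structure equal to $J_i$ over $N_r\cup\nu(T_r)$. All ends beyond the slab are at $h'$, so every slice class on its outer boundary is a multiple of $r$. The Wall Lemma applies. The inner curves are those which define $\partial$ on $D^r$.

Let $S$ be outer, and let $k$ be the total multiplicity of its positive ends minus that of its negative ends. In $Y$ we have $k=0$ for homological reasons. In $Y'$, the number $k$ is the intersection number of $S$ with the holomorphic surface $\mathbb R\times\{y=0\}$, so $k\ge0$. The section $\partial_y$, respectively $y\partial_y$, of the contact structure gives $c_\tau(S)=k$. As there are no negative ends at $e$,
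$$1=\operatorname{ind}S=2g(S)-2+\#\{\text{ends}\}+\#\{\text{ends at }e\}+2k.$$
Hyperbolic ends are simple. It follows that $S$ is a cylinder from $e$ to $h$ or $h'$, or, in $Y'$ only, a plane asymptotic to $h$ or $h'$. The cylinders from $e$ to $h$ are $W_1$ and $W_2$.

*Step 3: the counts.* First extend $J_i^0$ to a circle-invariant tailored structure on the outer part. Choose it so that no gradient line joins $h$ to $h'$, and so that the gradient lines away from $B$ are $\zeta=\text{const}$.

One ascending line from $h'$ ends at $e$, and the other leaves the square. The outward descending line from $h$ reaches $y=0$, as do both descending lines from $h'$. So there is one invariant cylinder from $e$ to $h'$, and none from $h$ to $h'$. In $Y'$ there is one invariant outer plane at $h$, and there are two at $h'$.

All the numbers $Q_\tau$ among outer cylinders, outer planes and trivial cylinders over $e,h,h'$ vanish. Indeed, they can be computed in $Y$ or $Y'$, where $H_2=0$, using invariant surfaces over disjoint arcs.

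Let $S$ be any outer cylinder from $e$ or $h$ to $h'$, or any outer plane at $h$ or $h'$. A rotation of $S$ has the same leading coefficient as $S$ at a hyperbolic end. By $(*)$ it equals $S$. Hence the list of invariant curves is complete.

The curves in the list are automatically transverse [Wen]. For action reasons, a broken limit of the cylinders or planes being counted would contain a cylinder from $h$ to $h'$, and there is none. The counts are therefore unchanged by a sufficiently small generic perturbation. We require $J_i$ to be this close to $J_i^0$.

Adding trivial cylinders does not change the ECH index of these curves. So below the given action, the differential on $D^r\oplus h'D^r$ is
$$\partial+h'U\quad\text{for }Y,\qquad\qquad \partial+b+h'U\quad\text{for }Y'.$$
With no action bound, these formulas define mapping cones of the surjection $U$. They are quasi-isomorphic to $(G^r,\partial)$ and $(G^r,\partial+b)$.

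*Step 4: the direct limit.* Fix a non-degenerate adapted form $\lambda$ such that $\lambda_i/\lambda$ equals $1$ near the boundary and lies between $\kappa^{-1}$ and $\kappa$, for a constant $\kappa$. The filtered cobordism maps of [HT, Theorem 1.9] are carried over to sutured manifolds in [CGH1, Section 10.2] and [KS, Section 4], and they respect homology classes. By their scaling, composition and inclusion properties, for $L\le L'$ the map
$$ECH^{L/\kappa}(\lambda)\to ECH^{\kappa L'}(\lambda)$$
factors through $ECH^L(\lambda_i)\to ECH^{L'}(\lambda_i)$. The same holds with $\lambda$ and $\lambda_i$ exchanged.

A direct limit of finite-dimensional spaces $V_L$ has dimension $\sup_L\inf_{L'\ge L}\operatorname{rank}(V_L\to V_{L'})$. Take $i$ large for each pair $L,L'$. The two factorizations then show that, in every homology class, sutured ECH has the same dimension as the homology of the complex in Step 3. ∎

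## 4. Rounding corners in the twist region

### 4.1 The toric differential

To *round* a corner of a path is to remove that lattice point from the convex hull of the path and take the hull of the remaining lattice points. The endpoints are not corners.

For a labelled path $\gamma$, let $\delta\gamma$ be the sum of the labelled paths obtained as follows. Round a corner at which at least one adjacent edge is labelled $h$. If only one is, label all new or shortened edges $e$. If both are, label exactly one of the new or shortened edges $h$. Keep all other labels.

**Theorem 4.1** (Hutchings–Sullivan [HS] for $T^3$; Choi [Cho, Theorem 1.1]). *Consider a form (1.1) on $T^2\times I$. Below a fixed action, and for perturbed data as in Section 1.2 sufficiently close to the invariant data, the ECH differential is $\delta$.*

Let $\Lambda$ be a non-empty unlabelled path. Let $Q(\Lambda)$ be the complex, with differential $\delta$, of labelled paths which have the same endpoints as $\Lambda$ and lie in its convex hull. Let $\mathbf e(\Lambda)$ be $\Lambda$ with every edge labelled $e$. Let $\mathbf h(\Lambda)$ be the sum of all labellings of $\Lambda$ with exactly one $h$. Both are cycles, since each corner contributes twice to $\delta\mathbf h$.

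Suppose that a corner divides $\Lambda$ into $\Lambda_1$ and $\Lambda_2$, and that rounding it gives $\Lambda'$. With the evident abbreviations, the definition of $\delta$ gives
$$\delta(\mathbf e_1\mathbf h_2)=\delta(\mathbf h_1\mathbf e_2)=\mathbf e',\qquad \delta(\mathbf h_1\mathbf h_2)=\mathbf h'. \tag{4.2}$$
The next computation is essentially due to Hutchings and Sullivan.

**Lemma 4.3.** *The classes of $\mathbf e(\Lambda)$ and $\mathbf h(\Lambda)$ form a basis of $H_*(Q(\Lambda))$.*

*Proof.* This is clear for a single edge. Otherwise choose a corner and consider the exact sequence
$$0\to Q(\Lambda')\to Q(\Lambda)\to Q(\Lambda_1)\otimes Q(\Lambda_2)\to0 .$$
Induct on the number of lattice points in the convex hull. By (4.2), the connecting map is surjective. Its kernel is spanned by $\mathbf e_1\mathbf e_2=\mathbf e(\Lambda)$ and $\mathbf e_1\mathbf h_2+\mathbf h_1\mathbf e_2=\mathbf h(\Lambda)$. ∎

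### 4.2 Subcomplexes defined by regions

A *region* is a set of the form $P=P(\gamma)$. Its *apex* $v$ and its *foot* $w$ are the right-hand ends of its top and bottom rows. Depth is measured downwards from $v$.

Let $X(P)$ be spanned by the generators $\Gamma\gamma$ whose path, drawn so as to end at $v$, lies in $P$. It is a subcomplex by Corollary 2.2. The generators which start in the top row span the subcomplex $D$.

Let $z\ne v$ be a vertex of $P$, possibly the foot. We use three further regions:

- $P-z$, the convex hull of the other lattice points of $P$;
- $P^z$, the part of $P$ at or above $z$, which has foot $z$;
- $P_z$, the part of $P$ at or below $z$, which has apex $z$.

For a lattice point $o\in P$, let $\Lambda(P,o)$ be the outermost path in $P$ from $o$ to $v$. It follows the lower and right-hand boundary of the hull of the lattice points of $P$ at or above $o$. The paths in $P$ from $o$ to $v$ generate $Q(\Lambda(P,o))$, which we take to be $\mathbb F_2$ if $o=v$.

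**Lemma 4.4.**

1. *Filter $X(P)$ by the start of the path, using $\preceq$. The graded piece at $o$ is $C\otimes Q(\Lambda(P,o))$.*
2. *For a vertex $z\neq v$, there is an identification of complexes*
$$X(P)/X(P-z)=X(P_z)\otimes Q(\Lambda(P,z)).$$

*Proof.* In (2), the quotient is generated by the paths through $z$. These are exactly the concatenations of a path in $P_z$ with a path in $P$ from $z$ to $v$. For large $i$ there is a free $u$ whose supporting line meets $P$ only at $z$, and then $\gamma(u)=z$ for all these paths. In (1), take $u=u_-$.

In either case Lemma 2.1 shows that the currents concerned miss the torus at $u$. The ECH index is the sum of the indices on the two sides, so one side consists of trivial cylinders. Conversely, Lemma 2.1 shows that the currents counted in either tensor factor stay on their own side. Theorem 4.1 identifies the differential on the outer factor. ∎

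### 4.3 Rounding maps

**Definition 4.5.** Let $z\ne v$ be a vertex of $P$, and put $\mathbf h=\mathbf h(\Lambda(P,z))$. The *rounding map* $\rho_z=\rho_z^P:X(P_z)\to X(P-z)$ is defined by
$$\partial(x\,\mathbf h)=(\partial x)\,\mathbf h+\rho_z(x).$$

It takes values in $X(P-z)$ by Lemma 4.4(2), and it is a chain map because $\partial^2=0$. Its restriction to the top row $D\subset X(P_z)$ is the rounding map $D\to X(P^z-z)$ at the foot of $P^z$.

Suppose that $P$ is the region of the single edge $(n,1)$. An element of $C\subset D=X(P_w)$ starts at $w$. By Corollary 2.2, its image under $\rho_w$ starts in the top row. We obtain a chain map
$$F_n=\rho_w|_C:C\to D,\qquad \partial\big(x\,h_{(n,1)}\big)=(\partial x)\,h_{(n,1)}+F_n(x). \tag{4.6}$$

**Lemma 4.7.** *The rounding maps induce quasi-isomorphisms:*

1. *$X(P_z)/D\to X(P-z)/X(P^z-z)$;*
2. *$D/C\to X(P-w)/D$, when $P$ has two rows.*

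*Proof.* In each case both sides are filtered by the same set of starting points. This set excludes the deleted vertex and is well-ordered by $\preceq$. The map is filtered, so it suffices to treat each graded piece.

Fix a start $o$. The deleted vertex is a corner of $\Lambda(P,o)$, dividing it into $\Lambda_1$ and $\Lambda_2$. Rounding this corner gives the outermost path $\Lambda'$ from $o$ in the smaller region. By Lemma 4.4(1), the map on graded pieces is the identity of $C$ tensored with the map $Q(\Lambda_1)\to Q(\Lambda')$ given by
$$\gamma\mapsto\delta(\gamma\mathbf h_2)+(\delta\gamma)\mathbf h_2.$$
By (4.2), this sends $\mathbf e_1$ to $\mathbf e'$ and $\mathbf h_1$ to $\mathbf h'$. Apply Lemma 4.3. ∎

**Lemma 4.8.** *Let $z$ be a vertex of $P$ other than the apex and the foot $w$. Then*
$$\rho_w^{P-z}\simeq\rho_z\circ\rho_w^{P_z}:D\to X(P-z-w).$$
*The homotopy sends $C$ into the span of the generators starting above the bottom row.*

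*Proof.* The corner $z$ divides $\Lambda(P,w)$ into $\Lambda_1$ and $\Lambda_2$, and rounding it gives $\Lambda'=\Lambda(P-z,w)$. For $x\in D$, Lemma 4.4(2) at $w$ and (4.2) give
$$\rho_z(x\mathbf h_1)=x\mathbf h'+\kappa(x),\qquad\kappa(x)\in X(P-z-w).$$
Apply $\partial$, using the fact that $\rho_z$ is a chain map:
$$(\partial x)\mathbf h'+\kappa(\partial x)+\rho_z\rho_w^{P_z}(x)=(\partial x)\mathbf h'+\rho_w^{P-z}(x)+\partial\kappa(x).$$
Thus $\kappa$ is the required homotopy. The last statement follows from Corollary 2.2, because elements of $C$ start at $w$. ∎

## 5. The zigzag structure of the complex

**Definition 5.1.** For integers $n_1,\dots,n_d$, let $Z(n_1,\dots,n_d)$ be the total complex of
$$D^{(0)}\xleftarrow{F_{n_1}}C^{(1)}\hookrightarrow D^{(1)}\xleftarrow{F_{n_2}}C^{(2)}\hookrightarrow\cdots\xleftarrow{F_{n_d}}C^{(d)}\hookrightarrow D^{(d)}.$$
Here the $C^{(k)}$ and $D^{(k)}$ are copies of $C$ and $D$. In other words, $Z$ is the mapping cone of the resulting map $\bigoplus C^{(k)}\to\bigoplus D^{(k)}$. Infinite sequences are allowed, using direct sums.

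**Lemma 5.2 (Gluing Lemma).** *Let $z\ne v$ be a vertex of $P$, and let $Z'$ and $Z''$ be complexes which each contain $D$ as a subcomplex. Suppose that*
$$\Psi':Z'\to X(P^z-z),\qquad\Psi'':Z''\to X(P_z)$$
*are quasi-isomorphisms which restrict on $D$ to $\rho_z$ and to the identity respectively. Then*
$$\Psi'\cup\rho_z\Psi'':Z'\cup_DZ''\to X(P-z)$$
*is a quasi-isomorphism.*

*Proof.* The two maps agree on $D$. On the subcomplex $Z'$ we have the quasi-isomorphism $\Psi'$. On the quotients we have the composite
$$Z''/D\to X(P_z)/D\to X(P-z)/X(P^z-z),$$
which is a quasi-isomorphism by Lemma 4.7(1). Apply the five lemma. ∎

Let $P$ be a region of depth $d\ge1$. Put $w_0=v$ and $w_d=w$. For $0<k<d$, let $w_k$ be the first lattice point to the right of $P$ at depth $k$. Define integers $n_k$ by
$$w_{k-1}-w_k=(n_k,1).$$

**Proposition 5.3.** *There is a quasi-isomorphism $\Psi:Z(n_1,\dots,n_d)\to X(P-w)$ which is the identity on $D^{(0)}$ and equals $\rho_w$ on $D^{(d)}$.*

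*Proof.* We induct on $d$. For $d=1$, define $\Psi$ by the two stated restrictions and by zero on $C^{(1)}$. It is a chain map by (4.6). Modulo $D^{(0)}$ it is the composite
$$\operatorname{Cone}(C\hookrightarrow D)\to D/C\to X(P-w)/D,$$
so it is a quasi-isomorphism by Lemma 4.7(2).

Suppose that $d>1$. Among the lattice points outside $P$ with depth strictly between $0$ and $d$, choose $z$ so that the closed convex hull $P^+$ of $P\cup\{z\}$ has as few new lattice points as possible. The point $z$ is a vertex of $P^+$, and the top and bottom rows are unchanged. Any other new lattice point would give a smaller hull, not containing $z$. Thus $z$ is the only new point, and $z=w_k$ for some $0<k<d$.

The regions $(P^+)^z$ and $(P^+)_z$ have the sequences $(n_1,\dots,n_k)$ and $(n_{k+1},\dots,n_d)$. By induction we have quasi-isomorphisms
$$Z(n_1,\dots,n_k)\to X\big((P^+)^z-z\big),\qquad Z(n_{k+1},\dots,n_d)\to X\big((P^+)_z-w\big).$$
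Apply the Gluing Lemma at the vertex $z$ of $P^+-w$. The result is a quasi-isomorphism $Z(n_1,\dots,n_d)\to X(P-w)$. It is the identity on $D^{(0)}$ and equals $\rho_z\circ\rho_w^{(P^+)_z}$ on $D^{(d)}$.

Lemma 4.8 gives a homotopy $\kappa$ from this last map to $\rho^P_w$. Extend $\kappa$ by zero on the other summands of $Z$, and add $\partial\kappa+\kappa\partial$ to the quasi-isomorphism. This corrects the restriction to $D^{(d)}$ and does not affect $D^{(0)}$. ∎

We can now state the surgery formula for arbitrary knots. Given a primitive $r=(p,q)$ with $q\ge1$, put
$$n_k=\lfloor kp/q\rfloor-\lfloor(k-1)p/q\rfloor,\qquad Z_r=Z(n_1,n_2,\dots).$$
Since $n_{k+q}=n_k$, the shift $k\mapsto k+q$ is a chain map $\sigma:Z_r\to Z_r$.

**Theorem 5.4.** *For every knot $K\subset M$ and every such $r$, there is a quasi-isomorphism $\Psi:Z_r\to C^r$ with $\Psi\sigma=\varepsilon_r\Psi$. Consequently*
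$$\widehat{ECK}(K_r)\cong H_*(Z_r/\sigma Z_r),\qquad\widehat{ECH}(M_r)\cong H_*\big(Z_r/(1+\sigma)Z_r\big).$$

*Proof.* Place the apex at $0$. For $n\ge0$, let $P_n$ be the convex hull of $0$ and the lattice points strictly to the left of the line $\mathbb Rr$ with depth between $0$ and $nq$. A path lies in some $P_n$ exactly when all its edges have argument less than that of $r$. Hence $C^r=\bigcup_n X(P_n)$.

For $n\ge1$, adjoining $-r$ gives a region $P_n^+$ with just one more lattice point, and this point is a vertex. The part of $P_n^+$ above it is the region $P_1^+$ of the single edge $r$. The part below it is a translate of $P_{n-1}$. By definition, the rounding map at $-r$ is
$$\varepsilon_r:X(P_{n-1})\to X(P_n).$$

For $P_1^+$ we have $w_k=(-\lfloor kp/q\rfloor,-k)$. Proposition 5.3 gives a quasi-isomorphism $\Psi_1:Z(n_1,\dots,n_q)\to X(P_1)$ which is the identity on $D^{(0)}$ and $\varepsilon_r$ on $D^{(q)}$. Define
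$$\Psi(\sigma^nx)=\varepsilon_r^n\,\Psi_1(x)\qquad\big(x\in Z(n_1,\dots,n_q),\ n\ge0\big).$$
The two restrictions of $\Psi_1$ make this consistent on the overlaps, and $\Psi\sigma=\varepsilon_r\Psi$. By induction and the Gluing Lemma, $\Psi$ restricts to a quasi-isomorphism $Z(n_1,\dots,n_{nq})\to X(P_n)$ for each $n$. Taking the union proves the first statement.

The complexes $(G^r,\partial)$ and $(G^r,\partial+b_r)$ are the cones of $\varepsilon_r$ and $1+\varepsilon_r$. They are therefore quasi-isomorphic to the cones of $\sigma$ and $1+\sigma$. Both of these maps are injective, so their cones are quasi-isomorphic to their cokernels. Definition 3.1 and Proposition 3.2 complete the proof. ∎

## 6. Relations between the maps $F_n$

Up to homotopy, the maps $F_n$ come from a single map. The second relation below is the counterpart, for our twist region, of a commutative square in [Bro, Section 20].

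**Proposition 6.1.** *For every $n\in\mathbb Z$ we have $F_n\simeq F_{n-1}\circ\varepsilon$ and $F_n\simeq U\circ F_{n+1}$.*

*Proof.* Let $P$ be the region of the single edge $(n-1,1)$, and let $x\in C$. The element $hx\in D=X(P_w)$ starts at the foot of $P-w$. Corollary 2.2 and Lemma 4.4(1) give
$$\rho_w(hx)=x\,h_{(n,1)}+\kappa(x),\qquad \kappa(x)\in D.$$
Apply $\partial$, and use $\partial(hx)=h\,\partial x+\varepsilon x$. We obtain $F_{n-1}\varepsilon+\kappa\partial=F_n+\partial\kappa$, which is the first relation.

For the second, let $P$ have edges $(n+1,1)$ and $(n-2,1)$, meeting at $z$. Then $P-z$ has edges $(n,1)$ and $(n-1,1)$, meeting at $z'=z-m$. Let $P'=(P-z)^{z'}$. Restricting Lemma 4.8 to $C$ gives
$$\rho_w^{P-z}|_C\simeq\rho_z\circ F_{n+1}:C\to X(P').$$
By Lemma 4.4(2), taking the coefficient of $e_{(n-1,1)}$ is a chain map $\mathrm{pr}:X(P')\to D$.

The cycle used to define $\rho_w^{P-z}$ is $h_{(n,1)}e_{(n-1,1)}+e_{(n,1)}h_{(n-1,1)}$. Lemma 4.4(2) at $z'$ therefore shows that $\mathrm{pr}\circ\rho_w^{P-z}|_C=F_n$.

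It remains to show that $\mathrm{pr}\circ\rho_z=U$ on $D$. This map counts currents from $x\,h_{(n-2,1)}$ to $x'e_{(n-1,1)}$, with $x,x'\in D$. The non-trivial component has slice class $\pm m$ on the outer boundary of $\nu(T_m)$, and it is not inner. By the Wall Lemma it is outer, so the count is given by $\delta$. Rounding the corner shortens the horizontal edge by one. If the new edge is labelled $e$, then the horizontal edge keeps any factor of $h$ and loses one factor of $e$. This is the map $U$. ∎

## 7. Proof of the surgery formula

Now let $K$ be null-homologous, and write $C_s,D_s,G_s$ for the parts in Alexander grading $s$. The differential $\partial$ preserves this grading. The maps $\varepsilon$, $U$ and $F_n$ have degrees $1$, $-1$ and $n$.

*Proof of Theorem A.* We first identify the complexes in the statement. By definition $R_s=D_s$. The complex $A_s$ is the cone of
$$1+\varepsilon:C_{\le s-1}\to C_{\le s}.$$
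This map is injective and $C_s$ is a complement to its image. Hence $C_s\hookrightarrow A_s$ is a quasi-isomorphism. Under it, $A_s\hookrightarrow A_{s+1}$ induces $\varepsilon_*$, and $c_s$ is induced by $C_s\hookrightarrow D_s$.

By Proposition 6.1, the maps $(F_{t-s})_*:H_*(C_s)\to H_*(D_t)$ are compatible with the direct system in $s$ and the inverse system in $t$. They define a map $\Phi:\mathbf A\to\mathbf R$ with
$$\varphi_{s,t}=(F_{t-s})_*.$$

We show that $\Phi$ is an isomorphism, in the same spirit as Brown's use of $(-1)$-surgery. The complex $G_s$ is both the cone of $\varepsilon:C_{s-1}\to C_s$ and the kernel of the surjection $U:D_s\to D_{s-1}$. Since $\widehat{ECK}(K)$ is finite-dimensional, both maps are quasi-isomorphisms for large $|s|$. Thus $\iota_s$ and $\pi_s$ are isomorphisms for large $s$. By Theorem 5.4, the cone of $F_1$ computes $\widehat{ECK}(K_1)$, which is also finite-dimensional. So $\varphi_{s,s+1}$ is an isomorphism for large $|s|$, and hence $\Phi$ is an isomorphism.

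Next, shift the gradings of $C^{(k)}$ and $D^{(k)}$ in $Z_r$ up by $n_1+\dots+n_k=\lfloor kp/q\rfloor$. Every map and homotopy used to build $\Psi$ is multiplication by a homogeneous element followed by a component of $\partial$. With these shifts, $\Psi$ therefore preserves the Alexander grading. The part of $Z_r/\sigma Z_r$ in grading $j$ is the cone of
$$\bigoplus_{k=1}^qC_{s_k}\to\bigoplus_{k=0}^{q-1}D_{s_k}.$$
Over a field, the cone of a chain map has the same homology as the cone of the induced map. This proves (1).

Finally, passing to $Z_r/(1+\sigma)Z_r$ identifies the summand indexed by $(j,k)$ with the one indexed by $(j+p,k+q)$. Since $p$ and $q$ are coprime, the resulting classes correspond bijectively to the integers $n=qj-kp$. We have $s_k=\lceil n/q\rceil$, and lowering $k$ by one replaces $n$ by $n+p$. This proves (2). ∎

The groups in Theorem A vanish for $s\ll0$. In that range $U$ is a quasi-isomorphism, while every element of $D$ is killed by a power of $U$. So $H_*(R_s)=0$, and then $H_*(A_s)=0$ because $\varphi_{s,s+1}$ is an isomorphism. The exact sequences involving $G_s$ now show that all the groups are finite-dimensional.

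**Brown's formula.** Let $K$ be fibred of genus $g$, with the form described in Section 3.1. Its $\widehat{ECK}$ is non-zero in grading $0$ and zero in negative gradings, so by [CGH2] it vanishes above $2g$. Hence $\iota_s$ and $\pi_s$ are isomorphisms for $s\ge2g$.

For the slope $-n$, put $j'=j+n$. Theorem A gives the cone of $\varphi_{j',j'-n}$.

- If $j'<n$, the target vanishes and we obtain $H_*(A_{j'})$.
- If $j'\ge2g$, we obtain the homology of the part of $R_{2g}$ with $i<2g-(j'-n)$. This is Brown's complex $B_{2g-(j'-n)}$.

For $n\ge2g$ these two cases cover every $j'$, and they give the groups in his theorem.

**Example.** For the right-handed trefoil, the complex is computed in [Bro, Section 11.3]. For $s=0,1,2,\dots$, the groups $H_*(A_s)$ have dimensions $1,2,1,1,\dots$, and the groups $H_*(R_s)$ have dimensions $1,0,1,1,\dots$. The map $c_0$ is an isomorphism and the other $c_s$ vanish. The map $\varphi_{s,t}$ has rank one when $s\ge0$ and $t\ge2$, and is zero otherwise. Theorem A gives
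$$\dim\widehat{ECH}(S^3_{p/q})=q+|p-q|,$$
in agreement with Heegaard Floer homology.

*Proof of Corollary B.* Let $s_A$ and $s_R$ be the least values of $s$ for which $\iota_s$ and $\pi_s$ are non-zero. Since $\mathbf A\cong\mathbb F_2$, the map $\varphi_{s,t}$ has rank one if $s\ge s_A$ and $t\ge s_R$, and is zero otherwise. Summing Theorem A(1) over $j$ gives
$$\dim\widehat{ECK}(K_n)=\sum_s\big(\dim\ker\iota_s+\dim\operatorname{coker}\pi_s\big)+\big|n-(s_R-s_A)\big|$$
for every integer $n$.

By Proposition 3.2 and [CGH2], the left side equals $\dim\widehat{HFK}(K_n)$. This is a constant plus $|n-2\tau(K)|$, by the description of the bordered invariant of the knot complement in [LOT, Theorem 11.26]. The two expressions attain their minimum at the same $n$, so $s_R-s_A=2\tau(K)$. ∎

## 8. Further questions

**The full complex of the dual knot.** Theorem 5.4 determines the column $i=0$ of $ECC(K_r)$. It does not give the whole complex, or $ECH(M_r)$ with its $U$-map. A formula for these would require rounding maps compatible with the action of $b$.

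**Invariance.** Theorem A holds for each choice of the data in Section 1. We have not shown that $\Phi$ is independent of these choices, nor that the bi-filtered homotopy type of $ECC(K)$ is. Brown proves the latter, under homotopies of the contact form, for forms adapted to an integral open book.

**The comparison with knot Floer homology.** The two knot complexes now satisfy parallel surgery formulas at every slope, and for knots in $S^3$ they give the same value of $\tau$. Whether they are bi-filtered homotopy equivalent remains open.
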